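\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\poly}{|I|^{\Oh(1)}}
\newcommand{\WMCP}{\textsc{WMCP}}
\newcommand{\MCP}{\textsc{MCP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\title{Preventing Small $(s,t)$-Cuts without Treewidth Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Weighted Min $(s,t)$-Cut Prevention}, a defender spends a budget on protecting edges so that every $(s,t)$-cut of capacity at most~$a$ contains a protected edge. The problem is FPT for~$a$, but the established running time bounds are at least doubly exponential. We solve it in $(a+1)^{\Oh(a/\mu)}\poly$ time, where $\mu$ is the smallest capacity, and hence always in $2^{\Oh(a\log a)}\poly$ time. Under the Exponential Time Hypothesis, the exponent is optimal when $\mu=\Theta(a^\varepsilon)$ for any fixed $0<\varepsilon<1$. For unit capacities it is optimal up to the factor $\log a$. We also show that the problem becomes W[1]-hard for~$a$ on directed acyclic graphs.
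\end{abstract}

\section{Introduction}

Which links of a network should be made indestructible so that two given sites cannot be separated cheaply? Gr\"uttemeier, Komusiewicz, Morawietz, and Sommer~\cite{GKMS} modeled this question as a game. A defender first protects some edges, and an attacker then deletes unprotected ones.

\begin{quote}
\textsc{Weighted Min $(s,t)$-Cut Prevention} (\WMCP)\\
\textbf{Input:} An undirected graph $G=(V,E)$, vertices $s$ and $t$, a positive integer cost $c(e)$ and capacity $\omega(e)$ for each edge~$e$, and budgets $d$ and~$a$.\\
\textbf{Question:} Does some $D\subseteq E$ with $c(D)\le d$ intersect every $(s,t)$-cut of capacity at most~$a$?
\end{quote}

When all costs and capacities equal one, the problem is called \MCP. The main algorithmic result of~\cite{GKMS} is that \WMCP{} is fixed-parameter tractable (FPT) for the attacker budget~$a$. We ask how the running time must depend on~$a$, and whether the result extends to directed graphs.

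\paragraph{Related Work.}
The algorithm of~\cite{GKMS} bounds the treewidth by a function of~$a$ using treewidth reduction~\cite{MOR}. It then runs a dynamic program that is doubly exponential in the treewidth. As noted by Hommelsheim et al.~\cite{HLMZ}, \MCP{} is equivalent to \textsc{Minimum Shared Edges}~\cite{OSZ}, which asks for $p=a+1$ paths from $s$ to~$t$ that share at most $d$~edges. Fluschnik et al.~\cite{FKNS} solved that problem in time doubly exponential in~$p$, also by treewidth reduction. On directed graphs, Assadi et al.~\cite{AENYZ} gave a polynomial-time algorithm for each fixed~$p$.

A preprint of Sheng and Gutin~\cite{SG} claims time $p^p\poly$ for \textsc{Minimum Shared Edges} and applies the same algorithm to \WMCP. That algorithm repeatedly branches on the edges of the minimum cut closest to~$t$. Its analysis assumes that protecting such an edge increases the minimum cut~\cite[Lemma~4]{SG}, which is false already for a path with two edges. The claimed time bound also fails for that algorithm. Its search tree has a leaf for every inclusion-minimal solution, and a chain of $j$ four-cycles glued at opposite vertices has $2^j$ such solutions for $a=2$. To our knowledge, the doubly exponential bound of~\cite{FKNS} is therefore the best one that has been proved.

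\paragraph{Our Results.}
Table~\ref{tab} summarizes our results. Let $\mu$ be the smallest edge capacity. We solve \WMCP{} deterministically in $(a+1)^{\Oh(a/\mu)}\poly$ time, for arbitrary costs. The algorithm extends to several terminal pairs. Under the Exponential Time Hypothesis (ETH), the exponent is optimal up to a constant factor when $\mu=\Theta(a^\varepsilon)$ with $0<\varepsilon<1$. For unit capacities our bounds do not meet: we obtain $2^{\Oh(a\log a)}\poly$ and exclude $2^{o(a)}\poly$, and we leave open whether $2^{\Oh(a)}\poly$ is possible. Finally, we show that the restriction to undirected graphs is necessary. On directed acyclic graphs even \MCP{}, and thus \textsc{Minimum Shared Edges}, is W[1]-hard for~$a$.

\begin{table}[t]
\centering
\caption{Dependence on~$a$, omitting polynomial factors. Excluded running times assume the ETH.}
\label{tab}
\medskip
\begin{tabular}{llll}
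\hline
 & Previously & Algorithm & Lower bound\\
\hline
\MCP & doubly exp.~\cite{FKNS} & $2^{\Oh(a\log a)}$, Thm.~\ref{thm:alg} & no $2^{o(a)}$, Thm.~\ref{thm:eth}\\
\WMCP & FPT~\cite{GKMS} & $(a+1)^{\Oh(a/\mu)}$, Thm.~\ref{thm:alg} & no $a^{o(a/\mu)}$, Thm.~\ref{thm:eth}\\
directed \MCP & XP~\cite{AENYZ} & & W[1]-hard, Thm.~\ref{thm:dir}\\
directed \WMCP & & & no $f(a)|I|^{o(a)}$, Thm.~\ref{thm:dir}\\
\hline
\end{tabular}
\end{table}

The algorithm uses several known ideas. It relies on the lattice of minimum cuts~\cite{PQ}, and sequences of small cuts were already used for shared edges in~\cite{AENYZ}. The distinction between sets that can be split and sets that cannot follows the approach of unbreakable decompositions~\cite{CKL}. For the second kind of set we use important cuts~\cite{Marx}, as do recent single-exponential constructions of such decompositions~\cite{AKW,Kum}. Our additional step is to compute short lists that contain the restriction of one fixed optimum. Such lists can be restricted to arbitrary subsets, which lets us solve many overlapping subproblems by recursing only on disjoint ones.

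\section{Preliminaries}

We write $[i,j]$ for the set of integers from $i$ to~$j$, and $|I|$ for the encoding length of an instance~$I$. For $X,Y\subseteq V$, let $E(X)$ be the set of edges inside~$X$ and $E(X,Y)$ the set of edges between $X$ and~$Y$. Let $\delta(X):=E(X,V\setminus X)$ and $\partial(X):=|\delta(X)|$. Cut functions with nonnegative weights are submodular. They are also posimodular; in particular,
\begin{equation}\label{eq:posi}
\partial(X\setminus Y)+\partial(Y\setminus X)\le\partial(X)+\partial(Y).
\end{equation}

A \emph{solution} is an edge set, of any cost, that intersects all $(s,t)$-cuts of capacity at most~$a$. Throughout, $k:=a+1$. For $D\subseteq E$, let $\omega_D(e):=k$ if $e\in D$, and $\omega_D(e):=\min\{\omega(e),k\}$ otherwise. Flows are integral and are signed relative to a fixed orientation of the edges. In directed graphs they are nonnegative. A flow~$f$ \emph{respects}~$D$ if $|f(e)|\le\omega_D(e)$ for all~$e$. The max-flow min-cut theorem gives the following.

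\begin{fact}\label{fact:flow}
A set $D$ is a solution if and only if some $(s,t)$-flow of value~$k$ respects~$D$.
\end{fact}

We use important cuts in the following form; see~\cite{Marx} and \cite[Chapter~8]{CFK}.

\begin{fact}\label{fact:imp}
Let $P$ and $Q$ be disjoint nonempty vertex sets of a graph~$H$, and let $j\ge0$. Call $R$ \emph{admissible} if $P\subseteq R\subseteq V(H)\setminus Q$ and at most $j$~edges of~$H$ leave~$R$. In $4^j|H|^{\Oh(1)}$ time one can compute a family of at most $4^j$ admissible sets with the following property. If $R$ is admissible and every component of $H[R]$ intersects~$P$, then $R$ is contained in a member of the family.
\end{fact}

Under the ETH, \textsc{3-Coloring} on $h$ vertices has no $2^{o(h)}$-time algorithm. \textsc{Multicolored Clique} with $N$ classes of size~$h$ is W[1]-hard for~$N$, and under the ETH it has no $f(N)h^{o(N)}$-time algorithm~\cite{CFK}.

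\subsection{Basic Observations}

The following conventions hold here and in Section~\ref{sec:alg}. We may assume that $G$ is connected and that all capacities are at most~$k$. We may also assume $\mu\le a$, since otherwise the empty set is a solution. We attach new degree-one terminals to the old ones by edges of capacity~$k$ and cost one, and from now on call them $s$ and~$t$. The two new edges never need protection. We set
\[
V_0:=V\setminus\{s,t\},\qquad q:=\lfloor k/\mu\rfloor,\qquad n:=|V|,\qquad m:=|E|.
\]
Note that $\partial(V_0)=2$.

Next, we break ties. Number the edges $e_1,\dots,e_m$ and let $\hat c(e_i):=2^mc(e_i)+2^{i-1}$. Distinct edge sets have distinct $\hat c$-costs, and a solution of minimum $\hat c$-cost also has minimum $c$-cost. Let $D^*$ be the unique solution of minimum $\hat c$-cost. It is inclusion-minimal and contained in $E(V_0)$.

\begin{lemma}\label{lem:chain}
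There are sets $\{s\}=X_0\subset X_1\subset\dots\subset X_z=V\setminus\{t\}$ such that
\begin{enumerate}
\item $\partial(X_i)\le q$ for all~$i$,
\item $G[X_i]$ and $G-X_i$ are connected for all~$i$, and
\item no edge of~$D^*$ has both endpoints in the same \emph{layer} $X_i\setminus X_{i-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the integer capacity functions~$u$ with $\omega\le u\le\omega_{D^*}$ under which every $(s,t)$-cut has capacity at least~$k$. Choose one that minimizes $u(E)$. The set $\{e\mid u(e)>\omega(e)\}$ is a solution contained in~$D^*$, so it equals~$D^*$.

Call $X$ \emph{tight} if $s\in X$, $t\notin X$, and $u(\delta(X))=k$. The value $u(e)$ cannot be lowered for any $e\in D^*$, so every such edge leaves some tight set. The sets $\{s\}$ and $V\setminus\{t\}$ are tight. By submodularity, unions and intersections of tight sets are tight. Let $X_0,\dots,X_z$ be a maximal chain of tight sets.

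The first property follows from $u\ge\mu$. If $G[X_i]$ had a component without~$s$, then removing it from~$X_i$ would give a cut of capacity less than~$k$, because $G$ is connected. The argument for $G-X_i$ is symmetric. Finally, let $X$ be tight. Then $(X\cap X_i)\cup X_{i-1}$ is tight and thus equals $X_{i-1}$ or~$X_i$. Hence $X$ contains each layer entirely or not at all, which gives the third property.
\end{proof}

The algorithm does not know this chain. We use it only in the analysis.

\section{Parameterization by the Attacker Budget}\label{sec:alg}

We set $K:=4q$ and $M:=(2k+1)^{2K}$. The algorithm recurses on vertex sets~$W$ with $\partial(W)\le K$ and returns at most $M$ candidates for the part of~$D^*$ inside~$W$. If $W$ can be split into two such sets, we combine their candidates. Otherwise, we show that the relevant part of~$W$ lies in one of $2^{\Oh(q)}$ proper subsets. These subsets may overlap, so we rearrange them into disjoint sets before recursing.

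\subsection{Lists of Partial Solutions}

\begin{definition}
A \emph{list} for $W\subseteq V_0$ is a family of subsets of $E(W)$ that contains $D^*\cap E(W)$. A list is \emph{short} if it has at most $M$ members.
\end{definition}

Let $W'\subseteq W$. Intersecting all members of a short list for~$W$ with $E(W')$ gives a short list for~$W'$, however large $\partial(W')$ is. We call this operation \emph{restriction}.

\begin{lemma}\label{lem:prune}
Let $W\subseteq V_0$ with $\partial(W)\le2K$. From a list~$\cL$ for~$W$ we can compute a short list for~$W$ in $|\cL|\cdot M\cdot\poly$ time.
\end{lemma}
\begin{proof}
Let $\varphi\colon\delta(W)\to[-k,k]$. A set $F\in\cL$ \emph{realizes}~$\varphi$ if $\varphi$ can be extended to $E(W)$ such that flow is conserved at every vertex of~$W$ and each $e\in E(W)$ carries at most $\omega_F(e)$ units. One maximum flow computation tests this. For each~$\varphi$, we keep the member of minimum $\hat c$-cost that realizes~$\varphi$, if there is one. At most $M$ members remain.

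Let $f^*$ be a flow of value~$k$ that respects~$D^*$, and let $\varphi$ be its restriction to $\delta(W)$. Then $D^*\cap E(W)$ realizes~$\varphi$. Let $F$ be the member kept for~$\varphi$. Replacing $f^*$ on $E(W)$ by the extension for~$F$ shows that $(D^*\setminus E(W))\cup F$ is a solution. Its $\hat c$-cost is at most that of~$D^*$. By uniqueness, $F=D^*\cap E(W)$.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $W_1,W_2\subseteq V_0$ be disjoint sets with $\partial(W_1)\le2K$ and $\partial(W_1\cup W_2)\le2K$. From short lists for $W_1$ and~$W_2$ we can compute a short list for $W_1\cup W_2$ in $M^{\Oh(1)}\poly$ time.
\end{lemma}
\begin{proof}
Form all unions of a member of the first list, a member of the second list, and a subset of $E(W_1,W_2)\subseteq\delta(W_1)$. This is a list for $W_1\cup W_2$ with at most $2^{2K}M^2$ members. Apply Lemma~\ref{lem:prune}.
\end{proof}

\subsection{Unsplittable Sets}

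A \emph{split} of~$W$ is a partition into two nonempty sets $W_1$ and $W_2$ with $\partial(W_1),\partial(W_2)\le K$. We call $W$ \emph{unsplittable} if it has no split.

For a given set~$W$, let $Z$ consist of the vertices of~$W$ that are incident with $\delta(W)$. For $X\subseteq V$, let $b(X)$ be the number of edges of $\delta(W)$ whose endpoint in~$W$ lies in~$X$. Every $Y\subseteq W$ satisfies
\begin{equation}\label{eq:b}
\partial(Y)=b(Y)+|E(Y,W\setminus Y)|.
\end{equation}
If $\partial(W)\le K$, we can therefore find a split, or conclude that none exists, with at most $2^Kn^2$ minimum cut computations. We try each distribution of~$Z$ to the two sides together with one further prescribed vertex on each side, and minimize the number of edges of $G[W]$ between the sides.

\begin{lemma}\label{lem:cand}
Let $W\subseteq V_0$ be nonempty and unsplittable with $\partial(W)\le K$. In $2^{\Oh(q)}\poly$ time we can compute a family~$\cA$ of $2^{\Oh(q)}$ proper subsets of~$W$ such that
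\begin{enumerate}
\item $\partial(A)\le K$ for all $A\in\cA$, and
\item for some $A\in\cA$, every edge of $D^*\cap E(W)$ has an endpoint in~$A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every partition of~$Z$ into nonempty sets $P$ and~$Q$, apply Fact~\ref{fact:imp} to $G[W]$ with $j=2q$. Let $\cA$ consist of the empty set and of all obtained sets~$A$ with $\partial(A)\le K$. Only the second property needs proof. Consider the chain from Lemma~\ref{lem:chain}. If $W$ lies in one layer, then $D^*\cap E(W)=\emptyset$ and the empty set has the property.

Assume that $W$ does not lie in one layer. Then some $X_i$ separates $W$ into two nonempty parts. By~\eqref{eq:b}, each part is left by at most $\partial(W)+q$ edges. Since $W$ is unsplittable, we conclude that $\partial(W)>3q$.

Let $i$ be the smallest index with $b(X_i)\ge q$. It exists and is positive, because $b(X_0)=0$ and $b(X_z)=\partial(W)$. We claim that $b(V\setminus X_i)<q$. Otherwise, $W\cap X_i$ and $W\setminus X_i$ are both nonempty, and by~\eqref{eq:b} each is left by at most $b(X_i)+b(V\setminus X_i)=\partial(W)\le K$ edges. This would be a split.

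Let $S:=X_i\setminus X_{i-1}$ and $A^*:=W\setminus S$. Every edge of $D^*\cap E(W)$ has an endpoint in~$A^*$, and
\[
b(A^*)=b(X_{i-1})+b(V\setminus X_i)<2q,\qquad |E(A^*,W\setminus A^*)|\le\partial(X_{i-1})+\partial(X_i)\le2q.
\]
Set $P:=Z\cap A^*$ and $Q:=Z\setminus A^*$. The set $Q$ is nonempty because $b(A^*)<\partial(W)$.

Every component of $G[A^*]$ intersects~$P$. Indeed, a vertex of $W\cap X_{i-1}$ is joined to $s\notin W$ by a path in $G[X_{i-1}]$. This path stays in~$A^*$ until it first leaves~$W$, and it leaves from a vertex of~$P$. For a vertex of $W\setminus X_i$, use a path to~$t$ in $G-X_i$. Since $A^*\neq\emptyset$, this also shows that $P\ne\emptyset$.

Fact~\ref{fact:imp} now yields a set $A\supseteq A^*$ with $A\cap Z=P$ and $|E(A,W\setminus A)|\le2q$. We have $b(A)=b(A^*)$, so $\partial(A)<4q$ by~\eqref{eq:b}. Thus $A\in\cA$.
\end{proof}

Recursing on every member of~$\cA$ would be too expensive. The next lemma provides disjoint sets from which each member can be assembled while the boundary stays small.

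\begin{lemma}\label{lem:uncross}
Let $\cA$ be a family of vertex sets with $\partial(A)\le K$ for all $A\in\cA$. In $|\cA|\cdot n^{\Oh(1)}$ time we can compute a family~$\cP$ of pairwise disjoint nonempty sets such that
\begin{enumerate}
\item every $P\in\cP$ satisfies $\partial(P)\le K$ and is contained in a member of~$\cA$, and
\item for every $A\in\cA$ there are distinct $P_1,\dots,P_l\in\cP$ that cover~$A$ and satisfy $\partial(A\cap(P_1\cup\dots\cup P_j))\le2K$ for all $j\in[1,l]$.
\end{enumerate}
The sequences in the second property are computed as well.
\end{lemma}
\begin{proof}
We start with $\cP=\emptyset$ and maintain disjointness and the first property. A vertex is \emph{covered} if it belongs to a member of~$\cP$. An edge is \emph{crossing} if it leaves a member of~$\cP$.

To \emph{peel} a set $A\in\cA$, start with $B:=A$. As long as some $P\in\cP$ intersects~$B$ and satisfies $\partial(B\setminus P)\le\partial(B)$, replace $B$ by $B\setminus P$. All intermediate sets have at most $K$ leaving edges. At the end, each $P\in\cP$ that intersects~$B$ satisfies $\partial(B\setminus P)>\partial(B)$, and hence $\partial(P\setminus B)<\partial(P)$ by~\eqref{eq:posi}.

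Suppose that the final set~$B$ contains an uncovered vertex, or that $E(B)$ contains more than $K$ crossing edges. Then we \emph{update}~$\cP$: we replace every $P\in\cP$ by $P\setminus B$, discard empty sets, and add~$B$. By the previous paragraph, this preserves disjointness and the first property. We repeat until no $A\in\cA$ triggers an update.

No update uncovers a vertex, so at most $n$ updates cover a new vertex. In every other update, more than $K$ edges inside~$B$ stop being crossing, and only the at most $K$ edges of $\delta(B)$ can become crossing. Such an update decreases the number of crossing edges. Hence there are at most $(n+1)(m+1)$ updates.

Finally, let $A\in\cA$, and let $B$ be the result of peeling~$A$ with the final family~$\cP$. Then $B$ is covered, and $E(B)$ contains at most $K$ crossing edges. List first the members of~$\cP$ that intersect~$B$, in any order, and then the members removed during peeling, in reverse order of removal. For a prefix of the first group, $A\cap(P_1\cup\dots\cup P_j)$ is a subset of~$B$. Each edge leaving it lies in $\delta(B)$ or is a crossing edge of $E(B)$, so there are at most $2K$ such edges. Every longer prefix gives one of the intermediate sets of the peeling.
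\end{proof}

\subsection{The Algorithm}

\begin{theorem}\label{thm:alg}
\WMCP{} can be solved in $(a+1)^{\Oh(a/\mu)}\poly$ time, where $\mu$ is the smallest edge capacity. In particular, it can be solved in $2^{\Oh(a\log a)}\poly$ time.
\end{theorem}
\begin{proof}
We describe a recursive procedure that returns a short list for a nonempty set $W\subseteq V_0$ with $\partial(W)\le K$. If $|W|=1$, it returns $\{\emptyset\}$. Otherwise, it searches for a split.

\textbf{Case 1: $W$ has a split $(W_1,W_2)$.} Recurse on $W_1$ and~$W_2$, and apply Lemma~\ref{lem:merge}.

\textbf{Case 2: $W$ is unsplittable.} Compute $\cA$ by Lemma~\ref{lem:cand} and $\cP$ by Lemma~\ref{lem:uncross}. Recurse on every member of~$\cP$. Now consider a set $A\in\cA$ and its sequence $P_1,\dots,P_l$. Restriction gives a short list for each $A\cap P_j$. Merging these lists in the given order by Lemma~\ref{lem:merge} gives a short list~$\cL_A$ for~$A$. For $A=\emptyset$, let $\cL_A:=\{\emptyset\}$. By the second property of Lemma~\ref{lem:cand}, the family
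\[
\{F\cup F'\mid A\in\cA,\ F\in\cL_A,\ F'\subseteq E(A,W\setminus A)\}
\]
is a list for~$W$. It has $2^{\Oh(q)}M$ members. Shorten it by Lemma~\ref{lem:prune} and return the result.

We call the procedure on~$V_0$. The returned list contains~$D^*$, so its cheapest member that is a solution is optimal. We find this member using Fact~\ref{fact:flow} and compare its cost with~$d$.

It remains to bound the running time. In both cases the recursive calls are made on pairwise disjoint, nonempty, proper subsets of~$W$. The sets of all calls thus form a laminar family, so there are fewer than $2n$ calls. Each call takes $M^{\Oh(1)}\poly$ time outside of its recursive calls. Since $1\le\mu\le a$, we have $M=(2a+3)^{8q}=(a+1)^{\Oh(a/\mu)}$.
\end{proof}

By Fact~\ref{fact:flow} and flow decomposition, \textsc{Minimum Shared Edges} with $p$ paths is \MCP{} with $a=p-1$. Hence it can be solved in $2^{\Oh(p\log p)}\poly$ time. The algorithm also handles several terminal pairs, a setting studied in~\cite{HLMZ}.

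\begin{corollary}
Given $\rho$ terminal pairs, a cheapest edge set that is a solution for every pair can be found in $(a+1)^{\Oh(\rho^2a/\mu)}\poly$ time.
\end{corollary}
\begin{proof}
Attach $2\rho$ new degree-one terminals, let $V_0$ be the set of all other vertices, and let $D^*$ be the unique optimum for~$\hat c$. Set $K:=4q\rho$ and $M:=(2k+1)^{2K\rho}$. In Lemma~\ref{lem:prune}, prescribe one function~$\varphi$ for each pair.

For pair~$j$, choose an inclusion-minimal solution $D_j\subseteq D^*$. By optimality, $D^*=\bigcup_jD_j$. The proof of Lemma~\ref{lem:chain} uses only inclusion-minimality, so it gives a chain for each~$D_j$. In Lemma~\ref{lem:cand}, apply Fact~\ref{fact:imp} with the bound $2q\rho$. Either $W$ lies in one layer of every chain, or $\partial(W)>K-q\ge3q\rho$. In the latter case, choose a layer~$S_j$ in each chain as before and let $A^*:=W\setminus\bigcap_jS_j$. Both estimates for~$A^*$ are multiplied by~$\rho$, and every component of $G[A^*]$ still intersects~$Z$. The remaining arguments are unchanged.
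\end{proof}

\section{Limits of Faster Algorithms}

The exponent in Theorem~\ref{thm:alg} comes from storing $\Oh(a/\mu)$ flow values. We now encode a coloring in that many flow values.

\begin{lemma}\label{lem:red}
Let $H$ be a graph with $h$ vertices, let $g\ge1$ and $w\ge9^g$ be integers, and let $N:=\lceil h/g\rceil$. In $(h+w)^{\Oh(1)}$ time we can construct an instance of \WMCP{} with costs in $[1,3]$, $\mu=w$, and $a=(4N+1)w-1$ that is a yes-instance if and only if $H$ is 3-colorable.
\end{lemma}
\begin{proof}
After adding isolated vertices, partition $V(H)$ into $N$ groups of size~$g$. Let $\ell:=3^g$, and identify the colorings of each group with $[0,\ell-1]$. For $i\ne j$, let $R_{ij}$ contain the pairs $(x,y)$ of colorings of groups $i$ and~$j$ that leave no edge between these groups monochromatic. Let $R_{ii}$ contain the pairs $(x,x)$ where $x$ properly colors group~$i$. Recall that $k=a+1=(4N+1)w$.

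For $\Lambda\subseteq[w,k]$, let $\chi(z):=0$ if $z\in\Lambda$ and $\chi(z):=1$ otherwise. A \emph{link with allowed set}~$\Lambda$ is a path with one edge for each $j\in[w,k-1]$. This edge has capacity~$j$ and cost $2+\chi(j+1)-\chi(j)$. Suppose that the link carries $z\in[-k,k]$ units. The edges that must be protected then have total cost at least
\begin{equation}\label{eq:link}
2(z-w)-\chi(w)+\chi(z).
\end{equation}
For $z\ge w$ this holds with equality, because the sum telescopes. For $z<w$ the expression is negative.

The graph consists of $2N+1$ \emph{lines}, each a sequence of $2N^2+1$ links from $s$ to~$t$. Links at the same position form a \emph{column}. For each $i\in[1,N]$ there is a line~$L_i$ whose links have the allowed set $\{w+x\mid x\in[0,\ell-1]\}$, and a line~$L'_i$ whose links have the allowed set $\{w+\ell y\mid y\in[0,\ell-1]\}$. The links of the last line have the allowed set $[w,k]$.

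Assign the $N^2$ even columns to the ordered pairs $(i,j)\in[1,N]^2$. In the column of $(i,j)$, identify the first vertices of the links of $L_i$ and~$L'_j$, and also their last vertices. Replace these two links by a single link with the allowed set
\[
\{2w+x+\ell y\mid(x,y)\in R_{ij}\}.
\]
Finally, let $d$ be $2k(2N^2+1)$ minus the sum of $2w+\chi(w)$ over all links.

In a flow of value~$k$, the link values of each column sum to~$k$. Summing~\eqref{eq:link} over all links therefore gives $d$ plus the number of links whose value is not allowed. By Fact~\ref{fact:flow}, the instance is a yes-instance if and only if some flow of value~$k$ has an allowed value on every link.

$(\Rightarrow)$ Consider such a flow. The sum $2w+x+\ell y$ determines $x,y\in[0,\ell-1]$, so two merged lines have the same values before and after the merge. Hence each $L_i$ carries a fixed value $w+x_i$, and each $L'_j$ carries a fixed value $w+\ell y_j$. The even columns show that $(x_i,y_j)\in R_{ij}$ for all $i$ and~$j$. Thus $x_i=y_i$, and $x_1,\dots,x_N$ form a proper 3-coloring.

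$(\Leftarrow)$ Given a proper 3-coloring $x_1,\dots,x_N$, send $w+x_i$ units along~$L_i$ and $w+\ell x_i$ units along~$L'_i$. Each of these $2N$ values is less than~$2w$. The remainder is thus in $[w,k]$, and we send it along the last line.
\end{proof}

\begin{theorem}\label{thm:eth}
Assume the ETH, and let $0<\varepsilon<1$. Then \WMCP{} cannot be solved in $a^{o(a/\mu)}\poly$ time, even if $\mu=\Theta(a^\varepsilon)$. Moreover, \MCP{} cannot be solved in $2^{o(a)}\poly$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:red} with $g:=\lceil(\varepsilon/4)\log_3h\rceil$ and $w:=\lceil N^{\varepsilon/(1-\varepsilon)}\rceil$. Then $N=\Theta(h/\log h)$, and $9^g\le9h^{\varepsilon/2}\le w$ for large~$h$. The instance has size $h^{\Oh(1)}$ and satisfies $\mu=\Theta(a^\varepsilon)$ and $(a/\mu)\log a=\Theta(h)$. An algorithm as in the first statement would solve \textsc{3-Coloring} in $2^{o(h)}$ time.

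For the second statement take $g:=1$ and $w:=9$, so that $a=\Oh(h)$. An instance of \WMCP{} can be turned into an equivalent instance of \MCP{} with the same budgets in $(|V|+a+d)^{\Oh(1)}$ time~\cite[Section~2]{GKMS}. Here this time is polynomial in~$h$.
\end{proof}

\section{Hardness on Directed Graphs}

In a directed graph, an $(s,t)$-cut is an arc set that meets every directed $(s,t)$-path. A small cut may now have many arcs pointing back into its source side. We use such arcs to compare positions in long paths. They force each encoded value to be nondecreasing, and we repeat all tests often enough that the values are constant during one repetition. This repetition trick is taken from~\cite{LMS}.

\begin{theorem}\label{thm:dir}
On directed acyclic graphs, \MCP{} is W[1]-hard when parameterized by~$a$. Under the ETH, \WMCP{} on directed acyclic graphs cannot be solved in $f(a)|I|^{o(a)}$ time for any computable function~$f$.
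\end{theorem}
\begin{proof}
We reduce from \textsc{Multicolored Clique}. The input graph has the vertex set $[1,N]\times[1,h]$ with $h\ge2$. A \emph{conflict} is a pair of nonadjacent vertices $(i,u)$ and $(j,v)$ with $i\ne j$. We seek values $x_1,\dots,x_N$ such that no two vertices $(i,x_i)$ form a conflict. We may assume that there is at least one conflict. Write down the list of all conflicts $Nh$ times in a row. Let $J$ be the length of the resulting sequence, and let $T:=2J$.

The construction has parameters $B$ and $c_1,\dots,c_T$, for which we use two settings:
\[
\text{(I)}\quad B:=5N,\ \ c_\tau:=1;\qquad\qquad\text{(II)}\quad B:=5,\ \ c_\tau:=(Nh)^{T-\tau}.
\]
Let $\kappa:=2B+9$, $a:=N\kappa$, and $d:=N(h-1)\sum_\tau c_\tau$.

For each \emph{row} $i\in[1,N]$ and each \emph{stage} $\tau\in[1,T]$, we add a gadget $(i,\tau)$ with two directed paths $(p_1,\dots,p_h)$ and $(r_1,\dots,r_h)$. Their arcs have capacity one and cost~$c_\tau$. All other arcs of the graph have cost $d+1$. Each row receives the following arcs.
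\begin{itemize}
\item Every gadget has the \emph{rungs} $(p_u,r_u)$ for $u\in[1,h]$. They have capacity $B+1$ for $u\in\{1,h\}$ and capacity~$B$ otherwise.
\item For $\tau<T$ and $u\in[1,h]$, a \emph{back arc} of capacity~$5$ leads from $p_u$ in stage $\tau+1$ to $r_u$ in stage~$\tau$.
\item For $\tau\le T-2$, an arc of capacity $B+7$ leads from $r_h$ in stage~$\tau$ to $p_1$ in stage $\tau+2$.
\item Arcs of capacities $B+2$ and $B+7$ lead from $s$ to $p_1$ in stages $1$ and~$2$, respectively. Arcs of capacities $B+7$ and $B+2$ lead from $r_h$ in stages $T-1$ and~$T$, respectively, to~$t$.
\end{itemize}
For the $\sigma$th conflict of the sequence we add vertices $y_\sigma$ and~$z_\sigma$. All \emph{test arcs}, defined next, have capacity one. We add $(s,y_1)$, $(z_J,t)$, and $(z_\sigma,y_{\sigma+1})$ for $\sigma<J$. For each of the two vertices $(i,u)$ of the $\sigma$th conflict, we attach to gadget $(i,2\sigma)$ the arcs
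\[
(y_\sigma,p_1),\quad(p_{u+1},z_\sigma),\quad(y_\sigma,r_{u-1}),\quad(r_h,z_\sigma),
\]
omitting arcs with a nonexistent endpoint.

The graph is acyclic. To see this, let $P_\tau$ and $R_\tau$ consist of the $p$-paths and the $r$-paths of stage~$\tau$. Use the order $s,P_1,P_2,R_1,P_3,R_2,\dots,P_T,R_{T-1},R_T,t$. Insert $z_\sigma$ directly after $R_{2\sigma}$ and $y_\sigma$ directly before $P_{2\sigma}$.

We say that a gadget \emph{selects} $x\in[1,h]$ if its protected arcs are exactly the $h-1$ arcs of $(p_1,\dots,p_x)$ and $(r_x,\dots,r_h)$. We show that a multicolored clique exists if and only if there is a solution of cost at most~$d$.

$(\Rightarrow)$ Let every gadget of row~$i$ select the value $x=x_i$ of the clique. This costs~$d$. In each gadget, send $B$ units along $(p_1,\dots,p_x,r_x,\dots,r_h)$, one unit along $(p_1,r_1,\dots,r_h)$, and one unit along $(p_1,\dots,p_h,r_h)$. For $\tau\ge2$, send five further units along $(p_1,\dots,p_x)$ in stage~$\tau$, across the back arc, and along $(r_x,\dots,r_h)$ in stage $\tau-1$. Saturating the arcs of the last two items above completes a flow of value~$\kappa$ in each row.

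Every conflict has a vertex $(i,u)$ with $u\ne x_i$. One more unit can thus pass from $y_\sigma$ to~$z_\sigma$ using only test arcs and protected arcs. It takes $(p_1,\dots,p_{u+1})$ if $x_i>u$, and $(r_{u-1},\dots,r_h)$ if $x_i<u$. The total value is $a+1$. By Fact~\ref{fact:flow}, applied after cancelling cycles, the protected arcs form a solution.

$(\Leftarrow)$ Let $D$ be a solution of cost at most~$d$. It contains only arcs of the paths in the gadgets. For a vertex set~$C$ of a row, let its \emph{weight} be the total capacity of the arcs of that row that leave $C\cup\{s\}$. Let $C(\tau,\alpha,\beta)$ consist of all gadgets of the row before stage~$\tau$, together with $p_1,\dots,p_\alpha$ and $r_1,\dots,r_\beta$ in stage~$\tau$. We use four types of sets.
\begin{itemize}
\item[(a)] The union of the gadgets of stages $1,\dots,\tau$ has weight at most $2(B+7)=\kappa+5$. For $\tau=0$ it has weight~$\kappa$. No leaving arc is protected.
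\item[(b)] For $1\le\alpha\le\beta<h$, the set $C(\tau,\alpha,\beta)$ is left by $(p_\alpha,p_{\alpha+1})$, by $(r_\beta,r_{\beta+1})$, and by one arc of capacity $B+7$. Its weight is $\kappa-B$.
\item[(c)] Suppose that stage~$\tau$ selects~$x$. Then $C(\tau,x,x-1)$ is left by arcs of total capacity $B+2$ inside that gadget and by one arc of capacity $B+7$. Its weight is~$\kappa$, and no leaving arc is protected.
\item[(d)] Suppose that stages $\tau$ and $\tau+1$ select $x$ and $x'<x$. Add $p_1,\dots,p_{x'}$ and $r_1,\dots,r_{x'-1}$ of stage $\tau+1$ to $C(\tau,x,x-1)$. No back arc leaves this set, since $x'\le x-1$. Its weight is $2(B+2)=\kappa-5$, and no leaving arc is protected.
\end{itemize}

\begin{claim}\label{cl:cut}
Fix $\tau\in[0,T]$. In each row, choose a set that contains all gadgets before stage~$\tau$, contains no vertex after stage $\tau+1$, and is left by no protected arc. Then the weights sum to more than $N\kappa-5$.
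\end{claim}
\begin{proof}
Take the union of these sets, and add $s$ and all $y_\sigma$ and $z_\sigma$ with $2\sigma\le\tau+1$. At most five test arcs leave this set: one arc to the next vertex~$y_\sigma$ or to~$t$, and at most four arcs from the vertex~$y_\sigma$ with $2\sigma\in\{\tau,\tau+1\}$. The resulting cut avoids~$D$, so its capacity exceeds $a=N\kappa$.
\end{proof}

\begin{claim}
Every gadget selects a value.
\end{claim}
\begin{proof}
Call a gadget \emph{secure} if $D$ contains $(p_\alpha,p_{\alpha+1})$ or $(r_\beta,r_{\beta+1})$ whenever $1\le\alpha\le\beta<h$. Taking $\alpha=\beta$ shows that a secure gadget has at least $h-1$ protected arcs. If it has exactly $h-1$, then it selects the smallest~$x$ for which $(p_x,p_{x+1})$ is unprotected, or $h$ if there is no such~$x$. A gadget that is not secure gives a set of type~(b) with no protected leaving arc.

In setting~(I), combine such a set with sets of type~(a) for the same stage in the other rows. The weights sum to at most $N\kappa-B+5(N-1)=N\kappa-5$, contradicting Claim~\ref{cl:cut}. Hence all gadgets are secure, and the budget leaves exactly $h-1$ arcs for each.

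In setting~(II), we use induction on~$\tau$. Assume that all gadgets before stage~$\tau$ select values. If a gadget of stage~$\tau$ is not secure, combine its set of type~(b) with sets of type~(c) for stage $\tau-1$ in the other rows, or with empty sets if $\tau=1$. The weights sum to $N\kappa-5$, again contradicting Claim~\ref{cl:cut}. Hence all gadgets of stage~$\tau$ are secure. None of them has an additional protected arc, because $c_\tau>N(h-1)\sum_{\tau'>\tau}c_{\tau'}$.
\end{proof}

The selected values in each row are nondecreasing in~$\tau$. Otherwise, a set of type~(d) in that row and sets of type~(c) for stage~$\tau$ in the other rows would contradict Claim~\ref{cl:cut}. Consequently, there are at most $N(h-1)$ changes of value in total. During one of the $Nh$ copies of the conflict list, each row~$i$ therefore selects a fixed value~$x_i$.

Suppose that two vertices $(i,x_i)$ and $(j,x_j)$ form a conflict, and let $\sigma$ be its position in that copy. Take the sets of type~(c) for stage~$2\sigma$ in all rows, and add $s$, $y_1,\dots,y_\sigma$, and $z_1,\dots,z_{\sigma-1}$. The arcs from~$y_\sigma$ end inside this set, and the arcs into~$z_\sigma$ start outside it. Thus no test arc leaves the set. We obtain a cut of capacity $N\kappa=a$ that avoids~$D$, a contradiction. Hence $x_1,\dots,x_N$ describe a multicolored clique.

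It remains to derive the two statements. In setting~(II), we have $a=19N$ and all costs have polynomially many bits, which gives the ETH lower bound. In setting~(I), we have $a=\Oh(N^2)$ and all numbers are polynomially bounded. Replace each arc~$e$ of cost $d+1$ by $\omega(e)$ internally disjoint paths, each with $d+1$ arcs of unit cost and unit capacity. No such path can be fully protected within the budget, so we obtain an equivalent acyclic instance of \MCP.
\end{proof}

\end{document}
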